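\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Kr}{K_{\mathrm{rad}}}
\newcommand{\Kt}{K_{\mathrm{tan}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Fisher-Rao curvature of von Mises-Fisher distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sign and the range of the curvature of the Fisher-Rao metric on the von Mises-Fisher distributions of the sphere $S^{n-1}$. For every $n\geq 2$ the parameter space is a Hadamard manifold, as conjectured by Said, Bombrun and Berthoumieu, so that geodesics and Fr\'echet means are unique. For $n\geq 3$, the radial and tangential curvatures decrease strictly from $0$ to $-1/(2(n-1))$ as the concentration grows. This lower bound fails on the circle, and nonpositivity fails for the matrix version of the model.
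\end{abstract}

\maketitle

\section{Introduction}

A parametric family of probability distributions carries a natural Riemannian metric, given by its Fisher information \cite{rao,amari}. This Fisher-Rao metric supplies a distance between distributions, shortest paths along which to interpolate them, and a notion of average. How well these objects behave depends on the curvature. On a Hadamard manifold, that is, a complete simply connected manifold of nonpositive sectional curvature, shortest paths and averages are unique. In the presence of positive curvature, neither need be.

The sign of the curvature has to be found family by family. Univariate normal distributions form a hyperbolic plane \cite{atkinson}, whereas multivariate ones have curvatures of both signs \cite{skovgaard}. Le Brigant, Preston and Puechmorel \cite{lpp} prove that Dirichlet distributions form a Hadamard manifold, and Nielsen and Okamura \cite{nielsen} obtain the same conclusion for two-dimensional hyperboloid distributions. Sectional curvatures of Gaussian models, exponential families and Gaussian mixtures are studied by Cort\'es Oyarce and Petrache in \cite{cortes}.

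This paper is concerned with von Mises-Fisher distributions on the unit sphere of $\R^n$. They are the basic model of directional statistics \cite{mardia}, and are used in high dimension to cluster normalized data \cite{banerjee}. Said, Bombrun and Berthoumieu \cite{said} showed that their Fisher-Rao metric is a warped product, proved that it is complete, and expressed its curvature in terms of modified Bessel functions. Evaluating these expressions numerically in low dimensions, they found negative values, and conjectured that the parameter space is a Hadamard manifold for every $n$. We are not aware of a proof in any dimension.

Here we prove this conjecture, together with optimal bounds: for $n\geq 3$, every sectional curvature $K$ at a non-uniform distribution satisfies
\[
-\frac{1}{2(n-1)}<K<0 .
\]
Section \ref{sec:model} introduces the model and its metric. Section \ref{sec:general} treats a class of rotation invariant metrics that contains it. We realize them as convex hypersurfaces of Minkowski space and deduce the conjecture. In Section \ref{sec:sharp} we show that the curvature is monotone in the concentration, which gives the bounds above. Section \ref{sec:limits} deals with the circle and with the matrix model.

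\section{The Fisher-Rao metric of the von Mises-Fisher model}\label{sec:model}

Let $n\geq 2$ and set $m=n-1$. The von Mises-Fisher distribution with parameter $\theta\in\R^n$ has density
\[
p(x|\theta)=\frac{e^{\theta\cdot x}}{Z(|\theta|)},\qquad Z(r)=\Gamma(n/2)\,(2/r)^{n/2-1}I_{n/2-1}(r),
\]
with respect to the uniform probability measure on $S^{n-1}$, where $I_\nu$ is the modified Bessel function of the first kind. We write $\theta=r\omega$, where $r\geq 0$ is the concentration and $\omega\in S^{n-1}$ the mean direction. The value $\theta=0$ gives the uniform distribution.

Since $\theta$ is a natural parameter, the Fisher information is the Hessian of $\log Z(|\theta|)$, which is also the covariance matrix of $x$ and is therefore positive definite. In polar coordinates it reads
\begin{equation}\label{metric}
g=A'(r)\,dr^2+rA(r)\,g_{S},
\end{equation}
where $g_S$ is the round metric of $S^{n-1}$ and
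\[
A=\frac{Z'}{Z}=\frac{I_{n/2}}{I_{n/2-1}} .
\]
The function $A$ is odd and analytic on $\R$, with $A'>0$. As $|x|=1$, the function $\theta\mapsto Z(|\theta|)$ equals its own Laplacian, that is, $Z''+mZ'/r=Z$. Hence $A$ solves the Riccati equation
\begin{equation}\label{riccati}
A'=1-A^2-\frac{m}{r}A,
\end{equation}
from which we get, near $r=0$,
\begin{equation}\label{taylor}
A(r)=\frac{r}{m+1}-\frac{r^3}{(m+1)^2(m+3)}+O(r^5).
\end{equation}

\section{Rotation invariant Hessian metrics}\label{sec:general}

\subsection{The assumptions}

In this section $M$ denotes $\R^n$ with the metric \eqref{metric}, where $A$ is any smooth odd function with $A'>0$. This metric is the Hessian of a smooth radial function, so it is smooth at the origin. Its geometry is governed by
\[
q(r)=\frac{rA'(r)}{A(r)},
\]
a smooth, even, positive function with $q(0)=1$. We assume that
\begin{equation}\label{assumptions}
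q'(r)<0\quad\text{for all } r>0,\qquad \int_0^\infty\sqrt{A'(r)}\,dr=\infty .
\end{equation}
In particular $0<q<1$ on $(0,\infty)$.

We first check that the von Mises-Fisher model belongs to this class. Throughout the paper a dot denotes the operator $r\,d/dr$. Our inequalities are obtained by computing the sign of a derivative at a possible zero, as in Lemma \ref{barrier} of the appendix. This way of using \eqref{riccati} is standard for ratios of Bessel functions, see \cite{simpson,segura}, and we claim no novelty for the next lemma. Its second part is the completeness result of \cite{said}.

\begin{lemma}\label{bessel}
The function $A=I_{n/2}/I_{n/2-1}$ satisfies \eqref{assumptions} for every $n\geq 2$.
\end{lemma}

\begin{proof}
Let $u=rA$ and $w=r/A$, so that $\dot u=(1+q)u$ and $\dot w=(1-q)w$. Equation \eqref{riccati} says that $q=w-u-m$. Differentiating and eliminating $w$ gives
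\begin{equation}\label{qdot}
\dot q=(1-q)(m+q)-2qu .
\end{equation}
By \eqref{taylor},
\begin{equation}\label{qtaylor}
q=1-\frac{2r^2}{(m+1)(m+3)}+O(r^4),
\end{equation}
so $-\dot q$ is positive for small $r>0$. At a zero of $\dot q$, differentiating \eqref{qdot} yields
\[
-\ddot q=2q\dot u=2q(1+q)u>0 .
\]
By Lemma \ref{barrier}, $\dot q<0$ on $(0,\infty)$. Since $qu=r^2A'$, it now follows from \eqref{qdot} that $2r^2A'>m(1-q)\geq m(1-q(1))>0$ for $r\geq 1$. The integral in \eqref{assumptions} therefore diverges.
\end{proof}

\subsection{A convex hypersurface of Minkowski space}

Let $\R^{n,1}$ be $\R^n\times\R$ with the flat metric $|dy|^2-d\tau^2$. We compute the curvature of $M$ by applying the Gauss equation to a spacelike hypersurface of $\R^{n,1}$, a technique used for Dirichlet distributions in \cite{lpp}. Define
\[
\beta(r)=\sqrt{rA(r)},\qquad h(r)=\frac12\int_0^r\sqrt{\frac{A(\rho)}{\rho}}\,\big(1-q(\rho)\big)\,d\rho .
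\]

\begin{proposition}\label{embedding}
The map $\Phi(r\omega)=(\beta(r)\omega,h(r))$ is an isometric embedding of $M$ onto an entire graph in $\R^{n,1}$. It is of class $C^2$, and smooth away from the origin.
\end{proposition}

\begin{proof}
The first component of $\Phi$ is $\theta\mapsto\sqrt{A(r)/r}\,\theta$. It is a diffeomorphism of $\R^n$, because $A(r)/r$ is smooth, even and positive, $\beta$ is unbounded, and
\[
\beta'=\tfrac12\sqrt{A/r}\,(1+q)>0 .
\]
Since $1-q=O(r^2)$, the second component is $|\theta|^3$ times a smooth function, hence is $C^2$. Finally $\beta'^2-h'^2=qA/r=A'$ and $\beta^2=rA$, so $\Phi$ pulls back the Minkowski metric to \eqref{metric}.
\end{proof}

\begin{proposition}\label{principal}
At a point with $r>0$, the principal curvatures of $\Phi$ in the radial direction and in the directions tangent to the sphere are respectively
\[
\kappa_1=-\frac{q'}{2q\sqrt{A'}},\qquad \kappa_2=\frac{1-q}{2r\sqrt{A'}} .
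\]
Both are positive.
\end{proposition}

\begin{proof}
Let $s$ be the radial arc length, $ds=\sqrt{A'}\,dr$, and put $\chi=-\frac12\log q$. Then
\[
\frac{d\beta}{ds}=\frac{1+q}{2\sqrt q}=\cosh\chi,\qquad \frac{dh}{ds}=\frac{1-q}{2\sqrt q}=\sinh\chi .
\]
The future unit normal is thus $N=(\sinh\chi\;\omega,\cosh\chi)$. We have $\partial_sN=(d\chi/ds)\,\partial_s\Phi$, and $dN=(\sinh\chi/\beta)\,d\Phi$ on vectors tangent to the sphere. The formulas follow, using $q\beta^2=r^2A'$. The signs come from \eqref{assumptions}.
\end{proof}

\subsection{Sign of the sectional curvature}

We write $\Kr$ for the curvature of a plane containing the radial direction and, when $n\geq3$, $\Kt$ for that of a plane orthogonal to it.

\begin{theorem}\label{negative}
The sectional curvature of $M$ vanishes at the origin and is negative everywhere else. For $r>0$,
\begin{equation}\label{curvatures}
\Kr=\frac{(1-q)\,\dot q}{4q\,r^2A'},\qquad \Kt=-\frac{(1-q)^2}{4r^2A'},
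\end{equation}
and every sectional curvature is a convex combination of these two numbers.
\end{theorem}

\begin{proof}
For a spacelike hypersurface of $\R^{n,1}$ with second fundamental form $B$, the Gauss equation \cite[Chapter 4]{oneill} gives
\[
K(X,Y)=B(X,Y)^2-B(X,X)B(Y,Y)
\]
for orthonormal $X,Y$. Any plane has an orthonormal basis in which $Y$ is tangent to the sphere. If $c\in[0,1]$ is the square of the radial component of $X$, then $B(X,Y)=0$ and
\[
K(X,Y)=-c\,\kappa_1\kappa_2-(1-c)\,\kappa_2^2 .
\]
By Proposition \ref{principal} this is negative, and the values $c=1$ and $c=0$ give \eqref{curvatures}. Both $1-q$ and $\dot q$ are $O(r^2)$, so the curvature tends to $0$ with $r$. It vanishes at the origin because the metric is smooth there.
\end{proof}

\subsection{Geodesics and Fr\'echet means}

We can now settle the conjecture of \cite{said}.

\begin{theorem}\label{hadamard}
Under the assumptions \eqref{assumptions}, $M$ is a Hadamard manifold. In particular, for every $n\geq2$, the von Mises-Fisher distributions on $S^{n-1}$ form a Hadamard manifold for the Fisher-Rao metric.
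\end{theorem}

\begin{proof}
By \eqref{metric}, the distance from the origin to $r\omega$ is $\int_0^r\sqrt{A'}$, which tends to infinity with $r$. Closed balls are therefore compact and $M$ is complete. It is simply connected, and its curvature is nonpositive by Theorem \ref{negative}. Lemma \ref{bessel} gives the last statement.
\end{proof}

On a Hadamard manifold the exponential maps are diffeomorphisms, and squared distance functions are proper and strictly convex \cite{karcher}. This has the following consequence.

\begin{corollary}
Two von Mises-Fisher distributions are joined by exactly one Fisher-Rao geodesic. Given distributions $p_1,\dots,p_N$ in the family and weights $\lambda_i>0$, the function $p\mapsto\sum_i\lambda_i\,d(p,p_i)^2$ has exactly one critical point, which is its minimum.
\end{corollary}

\section{Sharp curvature bounds for $n\geq3$}\label{sec:sharp}

We return to $A=I_{n/2}/I_{n/2-1}$. The ratio of the principal curvatures,
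\[
z=\frac{\kappa_1}{\kappa_2}=-\frac{\dot q}{q(1-q)}>0,
\]
solves an autonomous system together with $q$. By \eqref{qtaylor}, $(q,z)\to(1,2)$ as $r\to0$.

\begin{proposition}\label{system}
Let $W=m+q+qz$. Then
\begin{equation}\label{ode}
\dot q=-q(1-q)z,\qquad q\dot z=(1+q-z)W+q(1-q)z(1+z),
\end{equation}
and the quantities \eqref{curvatures} satisfy
\begin{equation}\label{Kqz}
\Kt=-\frac{1-q}{2W},\qquad \Kr=z\Kt,\qquad r\frac{d}{dr}\log|\Kt|=(1+q)(z-1).
\end{equation}
\end{proposition}

\begin{proof}
The first equation of \eqref{ode} is the definition of $z$. Substituting it in \eqref{qdot} gives
\[
2r^2A'=2qu=(1-q)W,
\]
and with \eqref{curvatures}, the first two formulas of \eqref{Kqz}. The logarithmic derivatives of $q$, $u$ and $1-q$ are $-(1-q)z$, $1+q$ and $qz$. Hence
\[
\dot W=(1+q-z)W .
\]
The last formula of \eqref{Kqz} follows. So does the second equation of \eqref{ode}, since $\dot W=(1+z)\dot q+q\dot z$.
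\end{proof}

\begin{lemma}\label{ratio}
If $n\geq3$, then $1<z<1+3q$ for all $r>0$. Moreover $(q,z)\to(0,1)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The functions $z-1$ and $F=1+3q-z$ are positive near $r=0$. Where $z=1$, system \eqref{ode} gives $\dot z=W+2(1-q)>0$. Where $F=0$, we have $1+q-z=-2q$ and $W=m+2q+3q^2$, so
\begin{align*}
\dot F&=-3q(1-q)z+2W-(1-q)z(2+3q)\\
&=2\big(W-(1-q)(1+3q)^2\big)=2\big(m-1-3q+9q^3\big).
\end{align*}
This is positive, because $m\geq2$ and $3q-9q^3\leq 2/3$ for $q\geq0$. Lemma \ref{barrier} gives both inequalities. Finally, $z>1$ implies $\dot q<-q(1-q)$, which forces $q\to0$, and then $z\to1$.
\end{proof}

\begin{theorem}\label{monotone}
Let $n\geq3$. The curvatures $\Kr$ and $\Kt$ are strictly decreasing functions of the concentration $r$, with limit $0$ at $r=0$ and $-1/(2(n-1))$ at infinity. For all $r>0$,
\[
-\frac1{2(n-1)}<\Kr<\Kt<0 .
\]
The set of sectional curvatures of the von Mises-Fisher model is therefore exactly the interval $\big(-\frac1{2(n-1)},0\big]$.
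\end{theorem}

\begin{proof}
By \eqref{Kqz} and Lemma \ref{ratio}, $\Kt$ is strictly decreasing, $\Kr<\Kt$, and both tend to $-1/(2m)$. It remains to show that
\[
P=r\frac{d}{dr}\log|\Kr|=(1+q)(z-1)+\frac{\dot z}{z}
\]
is positive. Using \eqref{ode} we can write
\[
P=1-q+z-ab,\qquad\text{where}\quad a=1+\frac mq,\quad b=1-\frac{1+q}{z} .
\]
In particular $P\to2$ as $r\to0$.

Consider a point where $P=0$. The two expressions of $P$ give
\begin{equation}\label{atzero}
\dot z=-(1+q)z(z-1),\qquad a\,(z-1-q)=z(1-q+z),
\end{equation}
and the second relation shows that $z-1-q>0$. At this point,
\[
\dot a=(a-1)(1-q)z,\qquad \dot b=q(1-q)-\frac{(1+q)^2(z-1)}{z} .
\]
Inserting these values in $\dot P=-\dot q+\dot z-\dot a\,b-a\,\dot b$ and collecting the terms in $a$, we obtain
\[
\dot P=(z-1)\left[\frac az\Big((1+q)^2-(1-q)z\Big)-(1+q)(z-1+q)\right].
\]
We eliminate $a$ by \eqref{atzero} and use the identity
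\[
(1-q+z)\big((1+q)^2-(1-q)z\big)-(1+q)\big((z-1)^2-q^2\big)=2z(1+3q-z).
\]
The result is
\[
\dot P=\frac{2z(z-1)(1+3q-z)}{z-1-q},
\]
which is positive by Lemma \ref{ratio}. Lemma \ref{barrier} now shows that $P>0$ on $(0,\infty)$. Thus $\Kr$ decreases strictly to its limit, and the last assertion follows from Theorem \ref{negative}.
\end{proof}

\section{The circle and the Stiefel manifolds}\label{sec:limits}

For $n=2$ we obtain the von Mises distributions on the circle, and $\Kr$ is the Gaussian curvature. It is negative for $r>0$ by Theorem \ref{negative}, but it approaches its limit from below. The restriction $n\geq3$ in Theorem \ref{monotone} is thus necessary.

\begin{proposition}
If $n=2$, then as $r\to\infty$,
\[
\Kr=-\frac12-\frac{3}{8r^3}+O(r^{-4}).
\]
In particular the curvature takes values below $-1/2$ and is not monotone.
\end{proposition}

\begin{proof}
Let $\varepsilon=1/r$. The classical expansions of $I_0$ and $I_1$ show that $A$ has an asymptotic series in $\varepsilon$ with constant term $1$. By \eqref{riccati} its derivatives have asymptotic series too, so we may differentiate term by term. Identifying coefficients in \eqref{riccati} gives
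\[
A=1-\tfrac12\varepsilon-\tfrac18\varepsilon^2-\tfrac18\varepsilon^3-\tfrac{25}{128}\varepsilon^4+O(\varepsilon^5).
\]
Set $v=r^2A'$. Up to $O(\varepsilon^4)$,
\begin{gather*}
2v=1+\tfrac12\varepsilon+\tfrac34\varepsilon^2+\tfrac{25}{16}\varepsilon^3,\qquad
q=\tfrac12\varepsilon+\tfrac12\varepsilon^2+\tfrac{11}{16}\varepsilon^3,\\
-\dot v/v=\tfrac12\varepsilon+\tfrac54\varepsilon^2+\tfrac{59}{16}\varepsilon^3 .
\end{gather*}
Since $v=qu$, we have $-\dot q/q=1+q-\dot v/v$, and \eqref{curvatures} becomes
\[
-4v\Kr=(1-q)(1+q-\dot v/v)=1+\tfrac12\varepsilon+\tfrac34\varepsilon^2+\tfrac{37}{16}\varepsilon^3+O(\varepsilon^4).
\]
The right-hand side is $2v+\frac34\varepsilon^3+O(\varepsilon^4)$, which proves the expansion.
\end{proof}

The matrix von Mises-Fisher model \cite{khatri} replaces the sphere by the Stiefel manifold $V_{n,k}=\{X\in\R^{n\times k}: X^TX=I\}$. Its densities with respect to the uniform measure are proportional to $\exp\operatorname{tr}(\Theta^TX)$, with $\Theta\in\R^{n\times k}$. Among these models, Theorem \ref{hadamard} characterizes the spheres.

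\begin{proposition}
Let $n\geq2$ and $1\leq k\leq n$. The Fisher-Rao metric of the von Mises-Fisher model on $V_{n,k}$ has nonpositive sectional curvature if and only if $k=1$.
\end{proposition}

\begin{proof}
Only the case $k\geq2$ remains. The maps $\Theta\mapsto D\Theta D'$, with $D$ and $D'$ diagonal matrices of signs, are isometries. Those with $D_{11}=D'_{11}$ and $D_{22}=D'_{22}$ have as common fixed set the plane of matrices whose entries vanish except for $\Theta_{11}=s$ and $\Theta_{22}=t$. This plane is therefore totally geodesic. Its metric is the Hessian of
\[
\psi(s,t)=\log\E\, e^{sX_{11}+tX_{22}},
\]
where $X$ is uniform on $V_{n,k}$. The function $\psi$ is even in each variable.

Each column of $X$ is uniform on the sphere, so
\[
\E X_{11}^2=\frac1n,\qquad \E X_{11}^4=\frac{3}{n(n+2)},\qquad \E X_{11}^2X_{21}^2=\frac1{n(n+2)} .
\]
Given the first column, $X_{22}^2$ has mean $(1-X_{21}^2)/(n-1)$, whence $\E X_{11}^2X_{22}^2=(n+1)/(n(n-1)(n+2))$. It follows that
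\[
\psi=\frac{s^2+t^2}{2n}-\alpha(s^4+t^4)+\gamma s^2t^2+O\big((s^2+t^2)^3\big),
\]
with
\[
\alpha=\frac1{4n^2(n+2)},\qquad \gamma=\frac1{2n^2(n-1)(n+2)} .
\]
The curvature of a two-dimensional Hessian metric $g_{ij}=\psi_{ij}$ is
\[
K=\frac1{4\det g}\sum_{i,j}g^{ij}\big(\psi_{12i}\psi_{12j}-\psi_{11i}\psi_{22j}\big),
\]
see \cite[Section 2]{totaro}. At $(s,0)$ the derivatives of odd order in $t$ vanish, and we find
\[
K=\frac1{4\psi_{ss}\psi_{tt}}\left(\frac{\psi_{stt}^2}{\psi_{tt}}-\frac{\psi_{sss}\psi_{stt}}{\psi_{ss}}\right)=4n^3\gamma(\gamma+6\alpha)s^2+O(s^4).
\]
This is positive for small $s\neq0$.
\end{proof}

\section*{Appendix}

We record the elementary sign principle used in Sections \ref{sec:general} and \ref{sec:sharp}.

\begin{lemma}\label{barrier}
Let $F$ be a $C^1$ function on $(0,\infty)$ that is positive near $0$. If $\dot F>0$ at every zero of $F$, then $F>0$ on $(0,\infty)$.
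\end{lemma}

\begin{proof}
Otherwise $F$ has a smallest zero $r_0>0$. As $F>0$ on $(0,r_0)$, we have $\dot F(r_0)\leq0$, a contradiction.
\end{proof}

\end{document}
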